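\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\ko}{\kappa_1}
\newcommand{\kt}{\kappa_2}
\newcommand{\lo}{\lambda_1}
\newcommand{\lt}{\lambda_2}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\uU}{\underline{U}}
\newcommand{\uW}{\underline{W}}
\newcommand{\oU}{\overline{U}}

\begin{document}
\title{The exact range of finite-time blow-up in a quasilinear\\ Keller--Segel system with indirect signal production}
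\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a quasilinear chemotaxis system in dimension $n\ge3$ whose attractant is produced by a second, diffusing population. For diffusion and cross-diffusion rates $D(\xi)\simeq\xi^{m-1}$ and $S(\xi)\simeq\xi^\sigma$, Tao and Winkler identified two critical lines for blow-up. We settle the behavior on both of them. Finite-time blow-up is possible if and only if $\sigma>\frac2n$ and
\[
 \sigma>m-1+\frac4n\quad(n=3),\qquad\qquad \sigma\ge m-1+\frac4n\quad(n\ge4).
\]
On the line $\sigma=m-1+\frac4n$ we determine the critical mass for radial solutions in every dimension $n\ge4$. For $n=3$ there is no critical mass, and all solutions on this line are global in every smooth bounded domain. These facts follow from criteria for general $D$ and $S$ which are sharp also on logarithmic scales. We moreover determine when blow-up occurs in infinite time.
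\end{abstract}

\section{Introduction}

Whether a chemotaxis system can form singularities is often decided by a few exponents, and when these are exactly critical, finer quantities such as the total mass take over. Consider Keller--Segel systems with direct signal production in which the rates of diffusion and cross-diffusion satisfy
\begin{equation}\label{proto}
 D(\xi)\simeq\xi^{m-1}\quad\mbox{and}\quad S(\xi)\simeq\xi^\sigma\qquad\mbox{for large }\xi,
\end{equation}
where $\simeq$ means that the quotient lies between two positive constants. For these systems the critical line is $\sigma=m-1+\frac2n$. It carries critical mass phenomena when $n\ge2$ (\cite{BCL}, \cite{Wi}), while the one-dimensional case is exceptional (\cite{CL}, \cite{CF}).

Less is known when the signal is secreted by a second population, as in models of phenotypic heterogeneity (\cite{MLP}). In a smoothly bounded domain $\Om\subset\R^n$, $n\ge3$, we consider
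\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\na\cdot(D(u)\na u)-\na\cdot(S(u)\na v)-\ko u+\kt w, & x\in\Om,\ t>0,\\[1mm]
 0=\Delta v-\mu(t)+w,\qquad \mu(t)=\frac1{|\Om|}\io w, & x\in\Om,\ t>0,\\[1mm]
 w_t=\Delta w-\lo w+\lt u, & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu u=\pa_\nu v=\pa_\nu w=0, & x\in\pa\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad w(x,0)=w_0(x), & x\in\Om.
 \end{array}\right.
\end{equation}
Throughout the paper we assume that $\ko,\kt\ge0$ and $\lo,\lt>0$, that
\[
 D,S\in C^3([0,\infty)),\qquad D>0,\qquad S\ge0,\qquad S(0)=0,
\]
and that $u_0,w_0\in W^{1,\infty}(\Om)$ are nonnegative. The maximal existence time of the classical solution is denoted by $\tm$. Statements on boundedness require the condition
\begin{equation}\label{kl2}
 \kt\lt\le\ko\lo,
\end{equation}
without which the total mass of every nontrivial solution grows exponentially.

Tao and Winkler \cite{TW} proved that under (\ref{proto}) some radial solutions in a ball blow up in finite time if $\sigma>m-1+\frac4n$ and $\sigma>\frac2n$, and that all solutions are global if one of these inequalities is strictly reversed. On the two critical lines, the only case of (\ref{0}) that we know to have been treated is $n=4$, $D\equiv1$, $S(\xi)=\xi$, $\ko=\kt=0$. For it, Mao, Liu and Li \cite{MLL} showed that $64\pi^2$ is the critical mass for radial finite-time blow-up. The same number governs the fully parabolic version of that model (\cite{FS}, \cite{MLL2}). For a fully parabolic quasilinear version with $n\ge4$, infinite-time blow-up was found in \cite{ML} when $m-1+\frac4n<\sigma<\frac2n$. If $w$ does not diffuse, the critical exponents are different, and mass thresholds for infinite-time blow-up have been obtained in \cite{FLT} and \cite{LW}.

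\medskip\noindent
{\bf Main results.}\quad
We give conditions for finite-time blow-up in (\ref{0}) which, under (\ref{proto}), are both necessary and sufficient. They separate two questions: whether taxis is fast enough to complete a collapse in finite time, and whether it can hold a given mass together against diffusion. We write $\int^\infty\!\ldots<\infty$ if an integral is finite for some lower limit, and we interpret quotients with vanishing denominator as $+\infty$.

The first question leads to the Osgood-type condition
\begin{equation}\label{O}
 \int^\infty\frac{d\xi}{\xi\,\Gamma(\xi)}<\infty,\qquad\mbox{where }\ \Gamma(\xi):=\inf_{\tau\ge\xi}\tau^{-\frac2n}S(\tau).
\end{equation}
The second involves only the ratio $D/S$. Let
\begin{equation}\label{Mn}
 \mathcal M_4:=64\pi^2\qquad\mbox{and}\qquad
 \Mn:=\Big(\frac n{n-4}\Big)^{\frac n4}\int_{\R^n}f_+^{\frac n{n-4}}\quad(n\ge5),
\end{equation}
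where $f$ is the unique radial solution of
\begin{equation}\label{LE}
 \Delta^2f=f_+^{\frac n{n-4}}\ \mbox{ in }\R^n,\qquad f(0)=1,\qquad \Delta f(x)\to0\ \mbox{ as }|x|\to\infty
\end{equation}
(see Lemma \ref{shoot}). We define $M^+\in[0,\infty]$ by
\begin{equation}\label{Mp}
 M^+:=\left\{\begin{array}{ll}
 \displaystyle\Mn\cdot\Big(\frac1{\lt}\limsup_{\xi\to\infty}\frac{\xi^{4/n}D(\xi)}{S(\xi)}\Big)^{\frac n4} & \mbox{if }n\ge4,\\[4mm]
 0 & \displaystyle\mbox{if $n=3$ and }\int^\infty\Big(\int_\xi^\infty\frac{D(\tau)}{S(\tau)}d\tau\Big)^3d\xi<\infty,\\[4mm]
 \infty & \mbox{otherwise.}
 \end{array}\right.
\end{equation}
The number $M^-\le M^+$ is defined in the same way, with $\liminf$ in place of $\limsup$ and $S+\kt$ in place of $S$.

\begin{theo}\label{theo1}
Let $n\ge3$ and $\Om=B_R\equiv B_R(0)$, assume (\ref{O}), and let $M>M^+$. Then for all positive $T^\star,M^\star$ and $M_w$ there is $r_0\in(0,R)$ such that whenever $u_0$ and $w_0$ are radially symmetric with $\io u_0\le M^\star$, $\io w_0\le M^\star$ and
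\begin{equation}\label{data}
 \int_{B_{r_0}}u_0\ge M\qquad\mbox{and}\qquad\int_{B_{r_0}}w_0\ge M_w,
\end{equation}
the solution of (\ref{0}) satisfies $\tm<T^\star$ and $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{theo}

The hypotheses of \cite[Theorem 1.1]{TW} imply (\ref{O}) and $M^+=0$, so that this result is contained in Theorem \ref{theo1}. In the setting of \cite{MLL} we have $M^+=64\pi^2$. As $M_w$ is arbitrary, the requirement $\io w_0>16\pi^2$ made there, which the authors expected to be technical, can be dropped.

The converse needs no symmetry. Here and below, the \emph{radial case} is that in which $\Om=B_R$ and $u_0,w_0$ are radially symmetric.

\begin{theo}\label{theo2}
Let $n\ge3$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and suppose that $\tm<\infty$. Then
\begin{equation}\label{O2}
 \int^\infty\frac{d\xi}{\xi^{1-\frac2n}(1+S(\xi))}<\infty
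\end{equation}
and
\begin{equation}\label{nec}
 \lim_{t\nearrow\tm}\io u(\cdot,t)>\frac{M^-}2.
\end{equation}
In the radial case, (\ref{nec}) holds with $M^-$ in place of $\frac{M^-}2$.
\end{theo}

If $\xi^{-2/n}S(\xi)$ is monotone for large $\xi$, then (\ref{O}) and (\ref{O2}) are equivalent. If (\ref{O}) holds, then $M^-=M^+$ whenever $n=3$ or $\xi^{4/n}D(\xi)/S(\xi)$ has a limit in $[0,\infty]$. In this generality the two theorems therefore match. For example, if $M^+<\infty$ and $S(\xi)\simeq\xi^{2/n}\ln^b\xi$, then finite-time blow-up is possible precisely when $b>1$. If $n=3$, (\ref{O}) holds and $D(\xi)/S(\xi)\simeq\xi^{-4/3}\ln^{-b}\xi$, then it is possible precisely when $b>\frac13$.

The same barriers describe the behavior for large times.

\begin{prop}\label{prop3}
Let $n\ge3$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume (\ref{kl2}). The solution of (\ref{0}) is global and bounded in each of the following cases:
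\begin{itemize}
\item[(i)] $\sup_{t<\tm}\io u(\cdot,t)$ is less than $\frac{M^-}2$, or less than $M^-$ in the radial case;
\item[(ii)] $\ko>0$ and $\limsup_{\xi\to\infty}\xi^{-2/n}S(\xi)<\infty$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop4}
Let $n\ge3$, $\Om=B_R$, $\ko=\kt=0$ and $M^+<\infty$. Then there is $M_1\ge0$ such that for each $M>M_1$ some radial solution with $\io u_0=M$ satisfies $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$. If $n\ge4$ and $S>0$ on $(0,\infty)$, one can take $M_1=M^+$.
\end{prop}

For power laws, no pair $(m,\sigma)$ remains undecided.

\begin{cor}\label{cor5}
Let $n\ge3$, assume (\ref{proto}) with $m,\sigma\in\R$, and consider the condition
\begin{equation}\label{A}
 \sigma>m-1+\frac4n\quad\mbox{if }n=3,\qquad\qquad\sigma\ge m-1+\frac4n\quad\mbox{if }n\ge4.
\end{equation}
\begin{itemize}
\item[(i)] If (\ref{A}) holds and $\sigma>\frac2n$, then in every ball some radial solutions blow up in finite time. Otherwise all solutions in all smoothly bounded domains are global.
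\item[(ii)] Assume (\ref{kl2}). If (\ref{A}) holds, $\sigma\le\frac2n$ and $\ko=0$, then in every ball there are global unbounded radial solutions. If (\ref{A}) fails, or if $\sigma\le\frac2n$ and $\ko>0$, then all solutions in all smoothly bounded domains are bounded.
\item[(iii)] Let $n\ge4$, $\Om=B_R$, $\kt=0$ and $\sigma=m-1+\frac4n>\frac2n$, and suppose that $\xi^{4/n}D(\xi)/S(\xi)\to K$ as $\xi\to\infty$. Then a radial solution with $\io u_0=M$ that blows up in finite time exists if and only if
\[
 M>M_c:=\Mn\cdot\Big(\frac K{\lt}\Big)^{\frac n4},
\]
and all radial solutions with $M<M_c$ are bounded.
\end{itemize}
\end{cor}

As in \cite{TW} and \cite{MLL}, blow-up is obtained only for radial solutions. In particular, we do not prove that the factor $\frac12$ in (\ref{nec}), which corresponds to concentration at a boundary point, is optimal. Nor do we decide whether the global solutions with $M=M_c$ in (iii) are bounded.

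Our blow-up proof uses the cumulated densities of J\"ager and Luckhaus \cite{JL} and their cooperative structure in (\ref{0}), which was found in \cite{TW}. Rescaled equilibria serve as subsolutions also in \cite{JL} and \cite{MLL}. Two features allow us to reach the thresholds for general $D$ and $S$. First, the collapse is made so slow that $w$ is almost at equilibrium with $u$. Second, our subsolutions are negative near the origin, so that lower-order terms can be absorbed by an additive shift which leaves the arguments of $D$ and $S$ unchanged. For $n=3$, where no equilibrium is used, the subsolution is built from its level sets. The upper bounds in Section \ref{sec4} rest on symmetrization in the spirit of Talenti \cite{Ta}, which was brought to chemotaxis by D\'{\i}az and Nagai \cite{DN}.

\section{Local existence and stationary profiles}

We take the local theory from \cite[Lemma 2.1]{TW}.

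\begin{lem}\label{loc}
There are $\tm\in(0,\infty]$ and a unique classical solution of (\ref{0}) with nonnegative $u,w\in C^0(\overline\Om\times[0,\tm))\cap C^{2,1}(\overline\Om\times(0,\tm))$, $v\in C^{2,0}(\overline\Om\times(0,\tm))$ and $\io v=0$, such that $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$ if $\tm<\infty$.
\end{lem}

By uniqueness, radial symmetry is preserved. The masses solve the linear system
\begin{equation}\label{mass}
 \frac d{dt}\io u=-\ko\io u+\kt\io w,\qquad\frac d{dt}\io w=-\lo\io w+\lt\io u.
\end{equation}
Hence on bounded time intervals they are bounded in terms of their initial values, and the limit in (\ref{nec}) exists. Under (\ref{kl2}), $\lo\io u+\kt\io w$ does not increase, so that both masses are bounded on $(0,\tm)$.

With $\omega_n:=|B_1|$, let
\[
 a(s):=n^2\omega_n^{\frac2n}s^{2-\frac2n},\qquad s\ge0,
\]
be the squared surface area of a ball of volume $s$. For bounded continuous $F$ on $[0,\infty)$ we put
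\[
 \TT F(s):=\lt\int_0^\infty\min\{s,z\}\,\frac{F(z)}{a(z)}\,dz .
\]
This is the solution of $-a\cdot(\TT F)''=\lt F$ with $\TT F(0)=0$ and $(\TT F)'(\infty)=0$. The operator $\TT$ preserves order, and with some $c_n>0$,
\begin{equation}\label{T}
 \TT\big[F(\tfrac\cdot\ell)\big](s)=\ell^{\frac2n}\,\TT F(\tfrac s\ell),\qquad \TT1(s)=c_ns^{\frac2n},\qquad \TT F(s)\le\lt s\int_0^\infty\frac Fa\quad\mbox{if }F\ge0.
\end{equation}
A \emph{profile of mass $M_0>0$} is a function $\Phi(y)=\int_0^y\phi$ with $\Phi(\infty)=M_0$, where $\phi$ is nonincreasing and $0\le\phi(y)\le C(1+y)^{-2}$ for some $C$. Every profile satisfies
\begin{equation}\label{Tphi}
 \Phi(y)\simeq\min\{y,1\}\qquad\mbox{and}\qquad\TT\Phi(y)\simeq\min\{y,y^{\frac2n}\}\qquad\mbox{on }(0,\infty).
\end{equation}

For $n\ge5$ we need a compactly supported equilibrium. Such equilibria are familiar from the fair-competition regime of aggregation equations (\cite{BCL}, \cite{CCH}). A standard shooting argument gives the form we require.

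\begin{lem}\label{shoot}
For $n\ge5$, (\ref{LE}) has exactly one radial solution. It satisfies $f'(r)<0$ for $r>0$ and is negative for large $r$.
\end{lem}

\begin{proof}
Let $p:=\frac n{n-4}$, and consider the radial solution of $-\Delta f=g$, $-\Delta g=f_+^p$ with $f(0)=1$ and $g(0)=b$. The function $g$ is nonincreasing. As long as $g\ge0$ we have $f\le1$, and the solution can be continued. The set $\mathcal B$ of those $b\ge0$ for which $g$ takes a negative value is open in $[0,\infty)$ and contains $0$. It is also bounded. Indeed, as long as $g\ge\frac b2$ we have $f\le1-\frac{br^2}{4n}$ and hence
\[
 g(r)\ge b-\frac1{n-2}\int_0^r\tau f_+^p(\tau)\,d\tau\ge b-\frac{2n}{(n-2)b},
\]
which exceeds $\frac b2$ for large $b$. Thus $b_\star:=\sup\mathcal B$ is positive and does not belong to $\mathcal B$. The corresponding solution is global, with $g\ge0$ and $f'<0$.

Suppose that $f>0$ everywhere, and let $I(r):=\int_0^r\tau^{n-1}f^p\,d\tau$. Integrating $-g'=r^{1-n}I$ and then $-f'\ge\frac{rg}n$ over $(r,\infty)$, we find $g\ge cr^{2-n}I$ and $f\ge cr^{4-n}I$ with some $c>0$. Therefore $I'\ge c^pI^p/r$, which is impossible for a global solution since $p>1$.

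Hence $f<0$ on some $[r_1,\infty)$, and there $g=g_\infty+cr^{2-n}$ with $g_\infty=g+\frac{rg'}{n-2}\ge0$. If $g_\infty$ were positive, then for all $b$ near $b_\star$ we would have $f<0$, $f'<0$, $g>0$ and $g+\frac{rg'}{n-2}>0$ at $r_1$. These inequalities persist for $r>r_1$, contradicting the definition of $b_\star$. So $g_\infty=0$.

Finally, let $(f,g)$ and $(\tilde f,\tilde g)$ be global solutions with $g(0)<\tilde g(0)$. As long as $g<\tilde g$ we have $\tilde f\le f$, so that $\tilde g-g$ is nondecreasing. Thus $g$ and $\tilde g$ cannot both tend to zero.
\end{proof}

In terms of cumulated densities, these equilibria take the following form.

\begin{lem}\label{prof}
Let $n\ge4$, $M_0>0$ and $K_0:=\lt(M_0/\Mn)^{4/n}$. There is a profile $\Phi$ of mass $M_0$ such that $\phi=\Phi'\in C^1((0,\infty))$,
\begin{equation}\label{stat}
 -K_0\,a\,\phi^{-\frac4n}\phi'=\TT\Phi\qquad\mbox{wherever }\phi>0,
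\end{equation}
and $\int_y^\infty\phi\le C(1+y)\phi(y)$ for all $y\ge0$ and some $C>0$.
\end{lem}

\begin{proof}
For $n=4$ let $\rho(x):=384(1+|x|^2)^{-4}$ and $V:=\ln\rho$. For $n\ge5$ let $\rho(x):=f_+^p(p^{-1/4}x)$ and $V(x):=pf(p^{-1/4}x)$, where $p=\frac n{n-4}$. In both cases $\Delta^2V=\rho$, $\Delta V\to0$ at infinity, $\int_{\R^n}\rho=\Mn$, and $\rho^{-4/n}\na\rho=\na V$ wherever $\rho>0$.

Put $\Phi_1(s):=\int_{B_r}\rho$ and $G(s):=-\int_{B_r}\Delta V$ for $s=|B_r|$. Then $-aG''=\Phi_1$ and $G(0)=G'(\infty)=0$, whence $\lt G=\TT\Phi_1$. Moreover $G=-\sqrt a\,V_r=-a(\Phi_1')^{-4/n}\Phi_1''$ wherever $\Phi_1'>0$. Therefore $\Phi:=\frac{M_0}{\Mn}\Phi_1$ satisfies (\ref{stat}). The remaining properties hold because $\phi$ is nonincreasing, with $\phi\simeq(1+y)^{-2}$ if $n=4$ and with compact support if $n\ge5$.
\end{proof}

\section{Blow-up. Proof of Theorem \ref{theo1}}

In this section we are in the radial case. For $s=|B_r|\in[0,|\Om|]$ we let $U(s,t):=\int_{B_r}u(\cdot,t)$ and $W(s,t):=\int_{B_r}w(\cdot,t)$. Integrating (\ref{0}) over balls gives, as in \cite{TW},
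\begin{equation}\label{UW}
 \left\{\begin{array}{l}
 U_t=aD(U_s)U_{ss}+S(U_s)\,(W-\mu(t)s)-\ko U+\kt W,\\[1mm]
 W_t=aW_{ss}-\lo W+\lt U
 \end{array}\right.
\end{equation}
in $(0,|\Om|)\times(0,\tm)$. We shall bound $U$ from below by a function close to $\Phi(s/\ell(t))$, where $\Phi$ is a profile and the volume $\ell(t)$ of the core tends to zero.

\subsection{A lower barrier for the producing population}

Our first lemma provides a strict subsolution of the second equation in (\ref{UW}) which generates almost the full equilibrium force.

\begin{lem}\label{lemW}
Let $\Phi$ be a profile of mass $M_0$, and let $\theta\in(0,1)$, $\mu^\star>0$ and $M_w>0$. There are positive numbers $\delta<\frac{M_0}6$, $s_0<|\Om|$, $\eta,\Lambda,y_0$ and $C$ such that $\Phi(y_0)<\delta$, and such that for all $\ell\in(0,s_0]$, with $F:=(\Phi-5\delta)_+$, the function
\[
 W_\ell(s):=\ell^{\frac2n}\,\TT[F-2\eta](\tfrac s\ell)-\Lambda s,\qquad s\ge0,
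\]
satisfies
\begin{align}
 &W_\ell<M_w,\qquad W_\ell<0\ \mbox{ on }(0,y_0\ell],\qquad W_\ell(|\Om|)<0,\label{W1}\\
 &aW_\ell''-\lo W_\ell+\lt F(\tfrac s\ell)\ge\lt\eta,\qquad -\ell\,\pa_\ell W_\ell\le C\ell^{\frac2n},\label{W2}\\
 &W_\ell(s)-\mu^\star s\ge\theta\,\ell^{\frac2n}\,\TT\Phi(\tfrac s\ell)\qquad\mbox{if $s\le s_0$ and }\Phi(\tfrac s\ell)\ge\delta.\label{W3}
\end{align}
If $\Phi,\mu^\star$ and $M_w$ are multiplied by a common factor, then $s_0$ and $\delta/M_0$ can be kept unchanged.
\end{lem}

\begin{proof}
Let $\eps:=\frac{1-\theta}3$. By (\ref{T}),
\[
 \TT\Phi(y)-\TT F(y)=\TT[\min\{\Phi,5\delta\}](y)\le\min\Big\{5\delta c_ny^{\frac2n},\ \lt y\int_0^\infty\frac{\min\{\Phi,5\delta\}}a\Big\}.
\]
In view of (\ref{Tphi}) and dominated convergence, we can fix $\delta<\frac{M_0}6$ such that this is at most $\eps\TT\Phi(y)$ for all $y$. Again by (\ref{Tphi}), we next choose $\eta$ such that $2\eta\TT1\le\eps\TT\Phi$ on $\{\Phi\ge\delta\}$. Since $\TT F(y)=O(y)$ as $y\to0$, there is $y_0$ with $\Phi(y_0)<\delta$ and $\TT F<2\eta\TT1$ on $(0,y_0]$.

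We have $W_\ell(s)\le M_0c_ns^{2/n}-\Lambda s$. For large $\Lambda$ the right-hand side is everywhere less than $\min\{M_w,\lt\eta/\lo\}$, and negative at $s=|\Om|$. This gives (\ref{W1}) and, as $aW_\ell''=-\lt F(\frac s\ell)+2\lt\eta$, the first part of (\ref{W2}). The only term in $W_\ell$ that depends on $\ell$ is $\TT[F(\frac\cdot\ell)]$, so that
\[
 -\ell\,\pa_\ell W_\ell\le\lt\int_0^\infty z\cdot\frac z\ell\,\phi\Big(\frac z\ell\Big)\frac{dz}{a(z)}=\frac{\lt}{a(1)}\,\ell^{\frac2n}\int_0^\infty y^{\frac2n}\phi(y)\,dy,
\]
and the last integral is finite. Finally, by (\ref{Tphi}) there is $c>0$ such that $\ell^{2/n}\TT\Phi(\frac s\ell)\ge cs_0^{2/n-1}s$ whenever $s,\ell\le s_0$. Choosing $s_0$ so small that $\eps cs_0^{2/n-1}\ge\Lambda+\mu^\star$, we obtain (\ref{W3}). The last assertion holds because all the inequalities are homogeneous in $(\Phi,\mu^\star,M_w,\delta,\eta,\Lambda,C)$.
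\end{proof}

\subsection{Construction of concentrating densities}

We now describe the densities from which the barrier for $U$ will be built. They consist of a core on top of a constant background $\xi_1$.

\begin{defi}\label{fam}
Let $\Phi$ be a profile of mass $M_0$, let $\theta_0\in(0,1)$, and let $\delta,s_0,\xi_1>0$ with $S>0$ on $[\xi_1,\infty)$. Put $s_1:=\min\{s_0,\delta/\xi_1\}$. A \emph{concentrating family} for these data consists of continuous, nonincreasing, piecewise $C^1$ functions $u_\ell:(0,\infty)\to[\xi_1,\infty)$, $0<\ell\le\ell_1$, such that $u_\ell\equiv\xi_1$ on $[s_1,\infty)$, such that
\[
 Q_\ell(s):=\int_s^\infty(u_\ell(z)-\xi_1)\,dz
\]
is differentiable in $\ell$ for each $s>0$, and such that with some $C_0>0$ and $y:=s/\ell$,
\begin{align}
 &|M_0-Q_\ell(s)-\Phi(y)|\le\delta,\label{F1}\\
 &-a(s)D(u_\ell)u_\ell'\le\theta_0\,S(u_\ell)\,\ell^{\frac2n}\,\TT\Phi(y),\label{F2}\\
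 &\ell u_\ell\le C_0\qquad\mbox{and}\qquad\ell\,\pa_\ell Q_\ell\le C_0(\ell u_\ell)^{\frac3n}(1+y)^{\frac2n}\label{F3}
\end{align}
for all $s>0$ and $\ell\le\ell_1$. Here $u_\ell'$ denotes the right derivative.
\end{defi}

For $n\ge4$ we rescale the equilibrium, after a change of the density variable which accounts for the behavior of $D/S$ at moderate densities.

\begin{lem}\label{fam4}
Let $n\ge4$ and $M_0>M^+$, and let $\Phi$ be as in Lemma \ref{prof}. There is $\theta_0\in(0,1)$ such that a concentrating family exists for all $\delta,s_0>0$ and all $\xi_1>0$ with $S>0$ on $[\xi_1,\infty)$.
\end{lem}

\begin{proof}
Since $M_0>M^+$, we can fix $\theta_0\in(0,1)$ with $K:=\theta_0K_0>\limsup_{\xi\to\infty}\xi^{4/n}D(\xi)/S(\xi)$. Then $q(\xi):=\big(\frac{D(\xi)}{KS(\xi)}-\xi^{-4/n}\big)_+$ is continuous on $[\xi_1,\infty)$ and vanishes for large $\xi$. Define
\[
 \beta(\xi):=\xi\exp\Big(-\int_\xi^\infty q\Big)\quad(n=4),\qquad
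 \beta(\xi):=\Big(\xi^{\frac{n-4}n}+\frac{n-4}n\int_{\xi_1}^\xi q\Big)^{\frac n{n-4}}\quad(n\ge5).
\]
Then $\beta\in C^1([\xi_1,\infty))$ is positive, $\beta(\xi)/\xi\to1$ as $\xi\to\infty$, and $K\beta^{-4/n}\beta'\ge D/S>0$. Let
\[
 u_\ell(s):=\beta^{-1}\Big(\max\Big\{\frac1\ell\,\phi\Big(\frac s\ell\Big),\ \beta(\xi_1)\Big\}\Big).
\]
As $\phi(y)\le Cy^{-2}$, we have $u_\ell\equiv\xi_1$ on $[s_1,\infty)$ for small $\ell$. Since $\beta(\xi)\simeq\xi$ on $[\xi_1,\infty)$, there is $c_1>0$ such that
\begin{equation}\label{dom}
 \ell\,(u_\ell(\ell y)-\xi_1)\le c_1\phi(y)\qquad\mbox{and}\qquad\phi(y)\le c_1\ell\,u_\ell(\ell y).
\end{equation}
In particular, $\ell u_\ell$ is bounded. Moreover $\ell(u_\ell(\ell y)-\xi_1)\to\phi(y)$ as $\ell\to0$, pointwise and hence in $L^1((0,\infty))$. This proves (\ref{F1}) for small $\ell$.

Where $u_\ell>\xi_1$ we have $\beta'(u_\ell)u_\ell'=\ell^{-2}\phi'(y)$, so that by (\ref{stat}),
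\[
 -a(s)\frac{D(u_\ell)}{S(u_\ell)}u_\ell'\le-K\ell^{\frac2n}a(y)\phi^{-\frac4n}(y)\phi'(y)=\theta_0\,\ell^{\frac2n}\,\TT\Phi(y).
\]
Elsewhere $u_\ell'=0$, and (\ref{F2}) follows.

The function $u_\ell(s)$ is locally Lipschitz in $\ell$, uniformly in $s$. For given $\ell$ it is differentiable in $\ell$ except at one value of $s$ at most. Hence $Q_\ell$ can be differentiated under the integral. Where $u_\ell>\xi_1$,
\[
 \beta'(u_\ell)\,\ell\,\pa_\ell u_\ell=-\frac{\phi(y)+y\phi'(y)}\ell\le-\beta'(u_\ell)\,s\,u_\ell'.
\]
An integration by parts, (\ref{dom}) and Lemma \ref{prof} therefore give
\[
 \ell\,\pa_\ell Q_\ell(s)\le s(u_\ell(s)-\xi_1)+Q_\ell(s)\le c_2(1+y)\phi(y)\le c_3\,\phi^{\frac3n}(y)\,(1+y)^{\frac6n-1}.
\]
As $\frac6n-1\le\frac2n$, the second inequality in (\ref{dom}) yields (\ref{F3}).
\end{proof}

For $n=3$ the attraction exerted by a point mass does not depend on the distance. We exploit this by letting all level sets move inward with the same velocity.

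\begin{lem}\label{fam3}
Let $n=3$ and $M^+=0$. There is $\xi_0>0$ such that for $\Phi(y):=M_0\min\{y,1\}$ and $\theta_0:=\frac12$, a concentrating family exists in each of the following situations:
\begin{itemize}
\item[(i)] $M_0,\delta$ and $s_0$ are given, and $\xi_1>\xi_0$ is sufficiently large;
\item[(ii)] $\xi_1>\xi_0$, $s_0$ and $\delta/M_0$ are given, and $M_0$ is sufficiently large.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\xi_0$ such that $h(\xi):=\int_{\max\{\xi,\xi_0\}}^\infty D/S$ belongs to $L^3((0,\infty))$. As $S$ is locally Lipschitz, finiteness of $h$ implies that $S>0$ on $[\xi_0,\infty)$. Let
\[
 \hat h(\xi):=\int_0^1\tau^{-\frac35}h(\xi\tau)\,d\tau=\xi^{-\frac25}\int_0^\xi\tau^{-\frac35}h(\tau)\,d\tau\qquad\mbox{and}\qquad H:=h+\hat h.
\]
Then $\hat h$ is nonincreasing, $\hat h\ge h$, and $\xi^{2/5}\hat h(\xi)$ is nondecreasing. By Minkowski's inequality, $\|\hat h\|_{L^3}\le\|h\|_{L^3}\int_0^1\tau^{-14/15}d\tau<\infty$. Consequently $H\in L^3((0,\infty))\cap C^1((\xi_0,\infty))$, and
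\begin{equation}\label{H}
 -H'\ge\frac DS\ \mbox{ on }(\xi_0,\infty),\qquad H(\xi)\le2\Big(\frac k\xi\Big)^{\frac25}H(k)\ \mbox{ for }\xi\le k,\qquad\lim_{\xi\to\infty}\xi H^3(\xi)=0,
\end{equation}
the last property being due to monotonicity and integrability of $H^3$.

By (\ref{Tphi}) there is $c_1>0$, independent of $M_0$, with $\TT\Phi(y)\ge c_1M_0y^{2/3}$ for $y\ge1$. Put $B:=6\omega_3^{2/3}/(c_1M_0)$. In both (i) and (ii) we may assume that
\begin{equation}\label{small}
 \big(BH(\xi_1)\big)^3<s_1\qquad\mbox{and}\qquad\big(M_0^{\frac13}+B\|H\|_{L^3((\xi_1,\infty))}\big)^3<M_0+\delta.
\end{equation}
For small $\ell$ let $Y:=M_0/\ell$ and
\[
 \Sigma_\ell(\xi):=\big(\ell^{\frac13}+BH(\xi)\big)^3,\qquad\xi\in[\xi_1,Y].
\]
Define $u_\ell:=Y$ on $(0,\Sigma_\ell(Y)]$, $u_\ell:=\Sigma_\ell^{-1}$ on $[\Sigma_\ell(Y),\Sigma_\ell(\xi_1)]$, and $u_\ell:=\xi_1$ on $[\Sigma_\ell(\xi_1),\infty)$. Then $\ell u_\ell\le M_0$, and $u_\ell\equiv\xi_1$ on $[s_1,\infty)$ for small $\ell$ by (\ref{small}). On the middle interval we have $s\ge\ell$ and $H'(u_\ell)u_\ell'=\frac1{3B}s^{-2/3}$, whence
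\[
 -a(s)\frac{D(u_\ell)}{S(u_\ell)}u_\ell'\le\frac{3\omega_3^{2/3}}B\,s^{\frac23}\le\frac12\,\ell^{\frac23}\,\TT\Phi(y).
\]
This proves (\ref{F2}). Next,
\begin{equation}\label{layer}
 Q_\ell(s)=\int_{\xi_1}^Y(\Sigma_\ell(\xi)-s)_+\,d\xi,\qquad\mbox{whereas}\qquad M_0-\Phi(y)=Y(\ell-s)_+.
\end{equation}
Using Minkowski's inequality once more, we infer that
\[
 -\xi_1\ell\le Q_\ell(s)-M_0+\Phi(y)\le\int_{\xi_1}^Y(\Sigma_\ell-\ell)\,d\xi\le\big(M_0^{\frac13}+B\|H\|_{L^3((\xi_1,\infty))}\big)^3-M_0+\xi_1\ell,
\]
which gives (\ref{F1}) for small $\ell$.

Finally, (\ref{layer}) shows that $Q_\ell$ is differentiable in $\ell$, and that the dependence of $Y$ on $\ell$ contributes a nonpositive term to $\pa_\ell Q_\ell$. With $k:=u_\ell(s)$, we thus obtain from (\ref{H}) that
\[
 \ell\,\pa_\ell Q_\ell(s)\le\ell^{\frac13}\int_{\xi_1}^k\Sigma_\ell^{\frac23}(\xi)\,d\xi\le20\,k\,\ell^{\frac13}\Sigma_\ell^{\frac23}(k).
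\]
If $k=\xi_1$, the integral vanishes. Otherwise $\Sigma_\ell(k)\le\max\{s,\Sigma_\ell(Y)\}\le s+c_2\ell$, because $YH^3(Y)$ is bounded. Hence (\ref{F3}) holds.
\end{proof}

\subsection{Subsolution properties}

In this subsection we fix a profile $\Phi$ of mass $M_0$ and numbers $\theta_0\in(0,1)$, $\mu^\star>0$ and $M_w>0$. We apply Lemma \ref{lemW} with $\theta:=\frac{1+\theta_0}2$, and we suppose that a concentrating family is given for the resulting $\delta$ and $s_0$ and some $\xi_1$. We define $y_1>y_0$ by $\Phi(y_1)=6\delta$.

The gap between $\theta_0$ and $\theta$ allows the core to shrink at a definite rate $\gamma$. This is the only place where (\ref{O}) is used.

\begin{lem}\label{speed}
There are $\ell_2\in(0,\min\{\ell_1,s_0,s_1/y_1\}]$ and a positive $\gamma\in C^0((0,\ell_2])$ such that for all $\ell\le\ell_2$,
\begin{align}
 -\gamma(\ell)\,\ell\,\pa_\ell W_\ell&<\lt\eta,\label{S1}\\
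 \gamma(\ell)\,\ell\,\pa_\ell Q_\ell&<aD(u_\ell)u_\ell'+S(u_\ell)\,(W_\ell-\mu^\star s)\qquad\mbox{if $s\le s_1$ and }\Phi(\tfrac s\ell)\ge\delta.\label{S2}
\end{align}
If (\ref{O}) holds, then moreover $\int_0^{\ell_2}\frac{d\ell}{\ell\gamma(\ell)}<\infty$.
\end{lem}

\begin{proof}
By (\ref{Tphi}) there is $c_1>0$ such that $c_1C_0(1+y)^{2/n}<(\theta-\theta_0)\TT\Phi(y)$ whenever $\Phi(y)\ge\delta$. Let
\[
 \gamma(\ell):=c_1\,\ell^{-\frac1n}\min_{\xi\in[\xi_1,C_0/\ell]}\xi^{-\frac3n}S(\xi).
\]
As $\gamma(\ell)=O(\ell^{-1/n})$, (\ref{S1}) follows from (\ref{W2}) if $\ell_2$ is small. For $s$ as in (\ref{S2}), (\ref{F3}) gives
\[
 \gamma(\ell)\,\ell\,\pa_\ell Q_\ell\le c_1C_0\,S(u_\ell)\,\ell^{\frac2n}(1+y)^{\frac2n}<(\theta-\theta_0)\,S(u_\ell)\,\ell^{\frac2n}\,\TT\Phi(y),
\]
so that (\ref{S2}) results from (\ref{F2}) and (\ref{W3}).

If (\ref{O}) holds, then $\Gamma_1(\tau):=\Gamma(\max\{\tau,\xi_1\})$ is positive and nondecreasing. For $\xi\in[\xi_1,C_0/\ell]$ we therefore have
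\[
 \frac{\xi^{3/n}}{S(\xi)}\le\frac{\xi^{1/n}}{\Gamma_1(\xi)}\le\frac1n\int_0^{C_0/\ell}\frac{\tau^{\frac1n-1}}{\Gamma_1(\tau)}\,d\tau,
\]
and Fubini's theorem shows that
\[
 c_1\int_0^{\ell_2}\frac{d\ell}{\ell\gamma(\ell)}\le\int_0^\infty\frac{\tau^{\frac1n-1}}{\Gamma_1(\tau)}\min\Big\{\ell_2,\frac{C_0}\tau\Big\}^{\frac1n}d\tau<\infty.\qedhere
\]
\end{proof}

Given $\ell_0\in(0,\ell_2]$, we define $r_0$, $T_0\in(0,\infty]$ and $\ell=\ell(t)$ by
\begin{equation}\label{ell}
 |B_{r_0}|=y_0\ell_0,\qquad T_0:=\int_0^{\ell_0}\frac{dz}{z\gamma(z)},\qquad t=\int_{\ell(t)}^{\ell_0}\frac{dz}{z\gamma(z)}.
\end{equation}
Then $\ell'=-\gamma(\ell)\ell$ on $[0,T_0)$, and $\ell(t)\to0$ as $t\nearrow T_0$. In the following comparison statement, $\zeta$ continues the background to the outer region, and $\psi$ absorbs the remaining errors.

\begin{lem}\label{comp}
Let $\zeta\in C^2([0,|\Om|])$ be nondecreasing with $\zeta(s)=\xi_1s$ on $[0,s_1]$, and let $\psi\in C^1([0,T_0))$ satisfy $\psi(0)=0$ and $0\le\psi\le\delta$. Suppose that (\ref{data}) holds with some $M>M_0-3\delta+\zeta(|\Om|)$, and that for all $t\in(0,\min\{T_0,\tm\})$ we have $\mu(t)\le\mu^\star$, $\ko\io u\le\psi'(t)$ and
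\begin{equation}\label{outer}
 aD(\zeta')\zeta''+S(\zeta')\,(W-\mu(t)s)-\ko U>-\psi'(t)\qquad\mbox{for }s\in[s_1,|\Om|).
\end{equation}
Then $\|u(\cdot,t)\|_{L^\infty(\Om)}\ge\frac\delta{y_1\ell(t)}$ for all these $t$.
\end{lem}

\begin{proof}
Let
\[
 \uU(s,t):=M_0-3\delta-Q_{\ell(t)}(s)+\zeta(s)-\psi(t)\qquad\mbox{and}\qquad\uW(s,t):=W_{\ell(t)}(s).
\]
By (\ref{F1}) and the inequality $\xi_1s_1\le\delta$,
\begin{equation}\label{sand}
 \uU\ge\Phi(\tfrac s\ell)-5\delta\ \mbox{ for all }s,\qquad\mbox{and}\qquad\uU\le\Phi(\tfrac s\ell)-\delta\ \mbox{ for }s\le s_1.
\end{equation}
We claim that $U>\uU$ and $W>\uW$ for $s\in(0,|\Om|]$. For $s\le y_0\ell(t)$ this is clear, since both barriers are negative there by (\ref{sand}) and (\ref{W1}). For $t=0$ and $s\ge y_0\ell_0$ it follows from (\ref{data}) and (\ref{W1}). At $s=|\Om|$ we have $\uW<0$ and, by (\ref{mass}), $U\ge M-\psi(t)>\uU$.

If the claim fails, there is thus a first time $t>0$ at which equality occurs in one of the two inequalities, at some $s\in(y_0\ell(t),|\Om|)$. At this time $W\ge\uW$ and $U\ge\max\{\uU,0\}\ge F(\frac\cdot\ell)$.

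If $W=\uW$ at $(s,t)$, then $W_t\le\uW_t$ and $W_{ss}\ge\uW_{ss}$ there. But (\ref{UW}), (\ref{W2}) and (\ref{S1}) give $W_t\ge\lt\eta>\uW_t$.

If $U=\uU$ at $(s,t)$, then $U_t\le\uU_t$ and $U_s=\uU_s$ there, and $U_{ss}$ is at least the right derivative of $\uU_s$. For $s<s_1$ we have $\uU_s=u_\ell$, and $\Phi(\frac s\ell)\ge\delta$ by (\ref{sand}) because $U\ge0$. Hence (\ref{UW}) and (\ref{S2}) yield
\[
 U_t\ge aD(u_\ell)u_\ell'+S(u_\ell)\,(W_\ell-\mu^\star s)-\psi'>\gamma(\ell)\,\ell\,\pa_\ell Q_\ell-\psi'=\uU_t.
\]
For $s\ge s_1$ we have $Q_\ell(s)=0$ for all $\ell$, and (\ref{outer}) gives $U_t>-\psi'=\uU_t$.

Each case is contradictory, so the claim holds. In particular, $U(y_1\ell(t),t)\ge\Phi(y_1)-5\delta=\delta$, which implies the assertion.
\end{proof}

\subsection{Conclusion. Proofs of Theorem \ref{theo1} and Proposition \ref{prop4}}

On short time intervals, the background can be cut off at the cost of a bounded error.

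\begin{proof}[Proof of Theorem \ref{theo1}]
By (\ref{mass}) there is $c_1>0$ such that $\io u\le c_1$ and $\io w\le c_1$ for $t<\min\{1,\tm\}$, for all data under consideration. Let $\mu^\star:=c_1/|\Om|$ and $M_0:=M$. We take $\Phi$ and $\theta_0$ from Lemma \ref{fam4} if $n\ge4$, and from Lemma \ref{fam3} if $n=3$. We then apply Lemma \ref{lemW}, and obtain a concentrating family with some large $\xi_1$ from Lemma \ref{fam4} or Lemma \ref{fam3}(i).

Choose $\zeta\in C^2([0,|\Om|])$ with $\zeta(s)=\xi_1s$ on $[0,s_1]$, $0\le\zeta'\le\xi_1$, and $\zeta'(s)=0$ for $s\ge2s_1$. Then $\zeta\le2\delta$, so that $M>M_0-3\delta+\zeta(|\Om|)$. Fix
\[
 c_2>\ko c_1+\max_{[0,|\Om|]}\big\{aD(\zeta')|\zeta''|+c_1S(\zeta')\big\},
\]
and let $\psi(t):=c_2t$. By Lemma \ref{speed} we can choose $\ell_0$ so small that $T_0<\min\{1,T^\star,\delta/c_2\}$. With $r_0$ as in (\ref{ell}), all hypotheses of Lemma \ref{comp} are satisfied. Since $\ell(t)\to0$ as $t\nearrow T_0$, it follows that $\tm\le T_0<T^\star$, and Lemma \ref{loc} completes the proof.
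\end{proof}

Without (\ref{O}) the collapse may take infinitely long, and we keep the background in the whole ball.

\begin{proof}[Proof of Proposition \ref{prop4}]
Let $M_w:=M$ and $\mu^\star:=\max\{1,\lt/\lo\}M/|\Om|$. If $n\ge4$, we fix any $\xi_1>0$ with $S>0$ on $[\xi_1,\infty)$, assume that $M>M^++\xi_1|\Om|$, and apply Lemma \ref{fam4} with $M_0:=M-\xi_1|\Om|$. When $S>0$ on $(0,\infty)$, this covers every $M>M^+$. If $n=3$, we fix $\xi_1>\xi_0$ and let $M_0:=\frac M2$. By the last statement of Lemma \ref{lemW}, $s_0$ and $\delta/M_0$ can be chosen independently of $M$, so that Lemma \ref{fam3}(ii) applies for all large $M$.

In both cases we have a concentrating family, with $M\ge M_0+\xi_1|\Om|$. Let $\ell_0:=\ell_2$, and let $u_0=w_0$ be smooth, radially nonincreasing and supported in $B_{r_0}$, with mass $M$. Then $\mu\le\mu^\star$ by (\ref{mass}). The functions $X:=U-Ms/|\Om|$ and $Z:=W-\mu(t)s$ are nonnegative at $t=0$, vanish for $s\in\{0,|\Om|\}$, and solve
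\[
 X_t=aD(U_s)X_{ss}+S(U_s)Z,\qquad Z_t=aZ_{ss}-\lo Z+\lt X.
\]
Given $T<\tm$, take $\vartheta>\max\{\lt,\sup_{\Om\times(0,T)}S(u)\}$. For each $\eps>0$, neither $X+\eps e^{\vartheta t}$ nor $Z+\eps e^{\vartheta t}$ can then have a first zero before time $T$. Hence $Z\ge0$.

Consequently (\ref{outer}) holds for $\zeta(s):=\xi_1s$ and $\psi(t):=\delta(1-e^{-t})$, and Lemma \ref{comp} applies. If $\tm=\infty$, it shows that $T_0=\infty$ and $\|u(\cdot,t)\|_{L^\infty(\Om)}\to\infty$. If $\tm<\infty$, the claim follows from Lemma \ref{loc}.
\end{proof}

\section{Global existence and boundedness}\label{sec4}

\subsection{Comparison for concentration functions}

We now let $\Om$ be any smoothly bounded domain. For nonnegative $z\in C^0(\overline\Om)$, the cumulated density is replaced by
\[
 z^\sharp(s):=\sup\Big\{\int_Ez\ \Big|\ E\subset\Om,\ |E|=s\Big\},\qquad s\in[0,|\Om|].
\]
This function is concave and nondecreasing, depends continuously on $z$, and satisfies $\|z\|_{L^\infty(\Om)}=\sup_{s>0}z^\sharp(s)/s$. For $k\in\R$, the maximum of $z^\sharp(s)-ks$ equals $\io(z-k)_+$, and it is attained exactly for $|\{z>k\}|\le s\le|\{z\ge k\}|$.

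We fix $\iota\in(0,1]$ and $s_0\in(0,\frac{|\Om|}2]$ such that the relative perimeter of every superlevel set $E$ of $u(\cdot,t)$ or $w(\cdot,t)$ satisfies
\begin{equation}\label{iso}
 P(E;\Om)\ge\iota\sqrt{a(|E|)}\qquad\mbox{if }|E|\le s_0.
\end{equation}
By the asymptotically sharp relative isoperimetric inequality (\cite{Ci}, see also \cite{Fa}), for each $\iota<2^{-1/n}$ there is $s_0$ such that (\ref{iso}) holds for all measurable $E\subset\Om$. In the radial case we may take $\iota=1$ and $s_0=\frac{|\Om|}2$. Indeed, let $E$ be a radial set of finite perimeter with $0<|E|\le\frac{|\Om|}2$, and let $r_1<R$ be the largest radius at which its indicator function jumps. Up to a null set, $B_{r_1}$ then contains $E$ or $\Om\setminus E$. In either case $|B_{r_1}|\ge|E|$, and $P(E;\Om)\ge|\pa B_{r_1}|$.

The pair $(u^\sharp,w^\sharp)$ is a subsolution of a system like (\ref{UW}) in the following pointwise sense.

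\begin{lem}\label{touch}
Let $(s,t_1)\in(0,s_0)\times(0,\tm)$, let $\varphi$ be of class $C^2$ near $s$ with $\varphi''(s)<0$, and let $\psi\in C^1(\R)$. Suppose that $u^\sharp(s',t)\le\varphi(s')+\psi(t)$ for all $(s',t)$ near $(s,t_1)$ with $t\le t_1$, and that equality holds at $(s,t_1)$. Then at this point
\begin{equation}\label{tu}
 \psi'\le\iota^2aD(\varphi')\varphi''+(S(\varphi')+\kt)\,w^\sharp-\ko u^\sharp.
\end{equation}
If the same hypothesis holds for $w^\sharp$ instead of $u^\sharp$, then $\psi'\le\iota^2a\varphi''+\lt u^\sharp$.
\end{lem}

\begin{proof}
We work at time $t_1$ and put $k:=\varphi'(s)$. Since $\varphi''(s)<0$ and $u^\sharp$ is concave, $s$ is the only maximum point of $s'\mapsto u^\sharp(s')-ks'$. Hence $E:=\{u>k\}$ has measure $s$, and $\int_Eu=u^\sharp(s)$. As $\int_Eu(\cdot,t)\le\varphi(s)+\psi(t)$ for $t\le t_1$ near $t_1$, with equality at $t_1$, we obtain
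\begin{equation}\label{t1}
 \psi'(t_1)\le\int_Eu_t.
\end{equation}
Let $0<b<-\varphi''(s)$, $E_\eta:=\{k<u\le k+\eta\}$ and $\alpha(\eta):=|E_\eta|$, so that $\alpha(\eta)\to0$ as $\eta\searrow0$. For small $\eta$ we have $u^\sharp(s-\alpha)\le u^\sharp(s)-k\alpha-\frac b2\alpha^2$ with $\alpha=\alpha(\eta)$, and hence
\[
 \io(u-k-\eta)_+=u^\sharp(s-\alpha)-(k+\eta)(s-\alpha)\le\io(u-k)_+-\eta s+\eta\alpha-\frac b2\alpha^2.
\]
The left-hand side equals $\io(u-k)_+-\eta s+\int_0^\eta\alpha(\tau)\,d\tau$. Therefore $\int_0^\eta\alpha(\tau)\,d\tau\le\frac{\eta^2}{2b}$, so that $\alpha(\eta)\le\eta/b$ along some sequence $\eta\searrow0$. By the coarea formula and (\ref{iso}), $\int_{E_\eta}|\na u|\ge\eta\,\iota\sqrt{a(s-\alpha(\eta))}$. Along this sequence, the Cauchy--Schwarz inequality thus gives
\begin{equation}\label{t2}
 \frac1\eta\int_{E_\eta}|\na u|^2\ge b\,\iota^2a(s-\alpha(\eta)).
\end{equation}
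We test the first equation in (\ref{0}) by $\chi_\eta(u)$, where $\chi_\eta(\xi):=\min\{1,(\xi-k)_+/\eta\}$. With $\Psi_\eta(\xi):=\int_0^\xi S\chi_\eta'\ge0$, we find
\[
 \io u_t\,\chi_\eta(u)=-\frac1\eta\int_{E_\eta}D(u)|\na u|^2+\io\Psi_\eta(u)\,(w-\mu)+\io(\kt w-\ko u)\,\chi_\eta(u).
\]
Here $\chi_\eta(u)\to{\bf1}_E$ and $\Psi_\eta(u)\to S(k){\bf1}_E$ boundedly. Using (\ref{t1}), (\ref{t2}), $\mu\ge0$ and $\int_Ew\le w^\sharp(s)$, we arrive at (\ref{tu}) on letting first $\eta\searrow0$ along the sequence and then $b\nearrow-\varphi''(s)$. The proof for $w$ is the same, with $D\equiv1$ and $S\equiv0$.
\end{proof}

From now on we assume that $T\le\tm$, $M>0$ and $M^\star>0$ are such that
\begin{equation}\label{hyp}
 u^\sharp(s_0,t)\le M\qquad\mbox{and}\qquad\io w(\cdot,t)\le M^\star\qquad\mbox{for all }t\in[0,T),
\end{equation}
and we put $\Lambda:=\max\{\|w_0\|_{L^\infty(\Om)},M^\star/s_0\}$. A bound for $u^\sharp$ then implies one for $w^\sharp$.

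\begin{lem}\label{wb}
Let $t_1<T$, and let $F\in C^0([0,\infty))$ be bounded, and positive on $(0,\infty)$. If $u^\sharp\le F$ on $[0,s_0]\times[0,t_1]$, then $w^\sharp\le\iota^{-2}\TT F+\Lambda s$ on this set.
\end{lem}

\begin{proof}
Let $\varphi:=\iota^{-2}\TT F+\Lambda s$ and $\eps>0$. The inequality $w^\sharp<\varphi+\eps(1+t)$ holds for $t=0$ and for $s\in\{0,s_0\}$. At a first point of equality, Lemma \ref{touch} would give $\eps\le-\lt F+\lt u^\sharp\le0$.
\end{proof}

Boundedness is thereby reduced to finding a stationary supersolution in the range where it lies below $M$.

\begin{lem}\label{ub}
Let $\oU$ be bounded, nondecreasing and Lipschitz on $[0,\infty)$, with $\oU(0)=0$ and $\oU(s_1)=M$ for some $s_1\le s_0$. Suppose that on $(0,s_1)$ it is of class $C^2$ and satisfies $\oU''<0$, $\oU'\ge\|u_0\|_{L^\infty(\Om)}$ and
\begin{equation}\label{super}
 \iota^2aD(\oU')\oU''+\big(S(\oU')+\kt\big)\big(\iota^{-2}\TT\oU+\Lambda s\big)\le\ko\oU.
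\end{equation}
Then $u$ is bounded in $\Om\times(0,T)$.
\end{lem}

\begin{proof}
Let $c_1:=\iota^{-2}\TT1(s_0)\sup_{(0,s_1)}(S(\oU')+\kt)$, $\vartheta>c_1$ and $\eps>0$. The inequality $u^\sharp<\oU+\eps e^{\vartheta t}$ on $[0,s_0]\times[0,T)$ holds for $t=0$, for $s=0$ and for $s\ge s_1$. Suppose that equality first occurs at $(s,t_1)$. Then Lemma \ref{wb} applies with $F:=\oU+\eps e^{\vartheta t_1}$, and (\ref{tu}) and (\ref{super}) yield $\vartheta\eps e^{\vartheta t_1}\le c_1\eps e^{\vartheta t_1}$, which is absurd. Hence $u^\sharp\le\oU$, and $u$ is bounded by the Lipschitz constant of $\oU$.
\end{proof}

\subsection{Criticality of the mass. Proof of Proposition \ref{prop3}}

The profiles which produced subsolutions above the threshold give supersolutions below it.

\begin{lem}\label{reg}
If (\ref{hyp}) holds with $M<\iota^nM^-$, then $u$ is bounded in $\Om\times(0,T)$.
\end{lem}

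\begin{proof}
Let first $n\ge4$. We fix $M_0\in(M,\iota^nM^-)$ and take $\Phi$ and $K_0$ from Lemma \ref{prof}. By the definition of $M^-$ there is $\theta>1$ such that
\[
 \iota^4D(\xi)\ge\theta K_0\,\xi^{-\frac4n}(S(\xi)+\kt)\qquad\mbox{for all large }\xi.
\]
Define $y_1$ by $\Phi(y_1)=M$, so that $\phi(y_1)>0$, and let $\oU(s):=\Phi(s/\ell)$ and $s_1:=\ell y_1$. On $(0,s_1)$ we have $\oU'\ge\phi(y_1)/\ell$. For small $\ell$, (\ref{stat}) and (\ref{T}) therefore show that
\[
 -\iota^2aD(\oU')\oU''\ge\theta\,\big(S(\oU')+\kt\big)\,\iota^{-2}\,\TT\oU\qquad\mbox{on }(0,s_1).
\]
On this interval $\TT\oU\ge c\,\ell^{2/n-1}s$ by (\ref{Tphi}), with $c>0$ independent of $\ell$. Thus $\Lambda s\le(\theta-1)\iota^{-2}\TT\oU$ for small $\ell$, and Lemma \ref{ub} applies.

If $n=3$, then $M^-=\infty$. Choose $c_1>0$ with $\iota^{-2}M\,\TT1(s)+\Lambda s\le c_1s^{2/3}$ on $(0,s_0)$, and let $c_2:=3\omega_3^{2/3}\iota^2/c_1$ and $\xi_1:=\max\{\|u_0\|_{L^\infty(\Om)},M/s_0\}$. By monotone convergence there are $N>0$ and $Y>\xi_1$ such that
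\[
 g:=\min\Big\{N,\frac D{S+\kt}\Big\}\qquad\mbox{and}\qquad\Sigma(\xi):=\Big(c_2\int_\xi^Yg\Big)^3
\]
satisfy $\int_{\xi_1}^Y\Sigma\ge M$. Let $\bar u:[0,\Sigma(\xi_1)]\to[\xi_1,Y]$ be the inverse of $\Sigma$. Its integral is at least $M$, so that $\int_0^{s_1}\bar u=M$ for some $s_1\le M/\xi_1\le s_0$. Put $\oU(s):=\int_0^{\min\{s,s_1\}}\bar u$. Since $-g(\bar u)\bar u'=\frac1{3c_2}s^{-2/3}$, we have
\[
 -\iota^2aD(\bar u)\bar u'\ge(S(\bar u)+\kt)\,c_1s^{\frac23}\qquad\mbox{on }(0,s_1).
\]
As $\oU\le M$, this implies (\ref{super}), and Lemma \ref{ub} applies again.
\end{proof}

When $S$ grows no faster than $\xi^{2/n}$, the term $-\ko u$ alone prevents concentration of any mass.

\begin{lem}\label{damp}
If (\ref{hyp}) holds, $\ko>0$ and $\limsup_{\xi\to\infty}\xi^{-2/n}S(\xi)<\infty$, then $u$ is bounded in $\Om\times(0,T)$.
\end{lem}

\begin{proof}
Fix $c_1>0$ with $S(\xi)+\kt\le c_1\xi^{2/n}$ for $\xi\ge1$. Splitting the integral at $z=y$ shows that with some $c_2>0$,
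\[
 \iota^{-2}\lt\int_0^\infty\min\{y,z\}\,\frac{\ln(1+z)}{a(z)}\,dz\le c_2(1+y)^{\frac2n}\ln(1+y)\qquad\mbox{for all }y>0.
\]
Choose $\eps>0$ with $2c_1c_2\eps^{2/n}\le\ko$, define $y_1$ by $\eps\ln(1+y_1)=M$, and let $\oU(s):=\eps\ln(1+\min\{y,y_1\})$ with $y=s/\ell$, and $s_1:=\ell y_1$. On $(0,s_1)$ we have $\oU'=\frac\eps{\ell(1+y)}$ and $\oU\ge Ms/s_1$. For small $\ell$ it follows that on this interval
\[
 S(\oU')+\kt\le c_1\eps^{\frac2n}\ell^{-\frac2n}(1+y)^{-\frac2n}\qquad\mbox{and}\qquad\iota^{-2}\TT\oU+\Lambda s\le2c_2\,\ell^{\frac2n}(1+y)^{\frac2n}\,\oU.
\]
Since $\oU''<0$, (\ref{super}) holds, and Lemma \ref{ub} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
By (\ref{kl2}), (\ref{hyp}) holds with $T=\tm$, some $M^\star$, and any $M>\sup_{t<\tm}\io u(\cdot,t)$. In case (i) we can choose $M$ and $\iota$ such that $M<\iota^nM^-$. Lemma \ref{reg} or Lemma \ref{damp} shows that $u$ is bounded, so that $\tm=\infty$. The maximum principle then bounds $w$, and elliptic regularity bounds $v$.
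\end{proof}

\subsection{Criticality of the growth of $S$. Proofs of Theorem \ref{theo2} and Corollary \ref{cor5}}

The necessity of (\ref{O2}) comes from an ODE comparison in which $D$ plays no role.

\begin{proof}[Proof of Theorem \ref{theo2}]
As $\tm<\infty$, both masses are bounded on $[0,\tm)$ by some $M^\star$. Suppose that $u\le Y$ in $\Om\times[0,t_1]$ for some $Y\ge1$. Then Lemma \ref{wb} with $F(s):=\min\{Ys,M^\star\}$, together with (\ref{T}), gives
\[
 \|w(\cdot,t_1)\|_{L^\infty(\Om)}\le\iota^{-2}\lt\int_0^\infty\frac Fa+\Lambda\le c_1Y^{1-\frac2n},
\]
where $c_1$ does not depend on $t_1$ and $Y$. If (\ref{O2}) fails, the increasing solution of
\[
 Y'=c_1\,(S(Y)+\kt+1)\,Y^{1-\frac2n},\qquad Y(0)=\|u_0\|_{L^\infty(\Om)}+1,
\]
is global. At a first point where $u(x,t)=Y(t)$ we have $\na u=0$ and $\Delta u\le0$, which by the Neumann condition is true also if $x\in\pa\Om$. Hence $Y'\le u_t\le(S(Y)+\kt)w<Y'$ at this point. So $u<Y$ throughout, contradicting Lemma \ref{loc}. This proves (\ref{O2}).

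Let $L$ denote the limit in (\ref{nec}). Since $u\not\equiv0$, the strong maximum principle shows that $u(\cdot,t_0)>0$ in $\overline\Om$ for some $t_0<\tm$. At a spatial minimum of $u$ we have $u_t\ge-\mu S(u)-\ko u$, and $S(\xi)\le C\xi$ on $[0,1]$. Therefore $u\ge c_2$ in $\Om\times[t_0,\tm)$ for some $c_2>0$. Increasing $t_0$ if necessary, for every $s_0\le\frac{|\Om|}2$ we obtain
\[
 u^\sharp(s_0,t)\le\io u(\cdot,t)-\frac{c_2|\Om|}2\le M:=L-\frac{c_2|\Om|}4\qquad\mbox{for all }t\in[t_0,\tm).
\]
As $u$ is unbounded, Lemma \ref{reg}, applied with initial time $t_0$, implies that $M\ge\iota^nM^-$. This holds for all $\iota<2^{-1/n}$, and for $\iota=1$ in the radial case. Since $L>M$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor5}]
Under (\ref{proto}), each of (\ref{O}) and (\ref{O2}) is equivalent to $\sigma>\frac2n$. Since $D/S\simeq\xi^{m-1-\sigma}$, we have $M^+<\infty$ if and only if (\ref{A}) holds. Here we use that for $n=3$ and $\sigma>m$, the integrand in (\ref{Mp}) is of order $\xi^{-3(\sigma-m)}$. If (\ref{A}) fails and either $\sigma>\frac2n$ or $\kt=0$, then $S+\kt\simeq S$, and $M^-=\infty$. Theorems \ref{theo1} and \ref{theo2} thus give (i).

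Under (\ref{kl2}), $\ko=0$ implies $\kt=0$. The first claim in (ii) therefore follows from Proposition \ref{prop4} and (i). The second follows from Proposition \ref{prop3}(ii) if $\sigma\le\frac2n$ and $\ko>0$, and from Proposition \ref{prop3}(i) with $M^-=\infty$ in the remaining cases.

In (iii) we have $M^-=M^+=M_c$, (\ref{kl2}) holds, and $\io u$ is nonincreasing. For $M>M_c$ we apply Theorem \ref{theo1} to data supported in $B_{r_0}$. For $M\le M_c$, Theorem \ref{theo2} excludes finite-time blow-up, and for $M<M_c$, Proposition \ref{prop3}(i) yields boundedness.
\end{proof}

\end{document}
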